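\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}

\title{Waring-like decompositions of length two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14N07, 14N05}
\keywords{Waring problems, secant varieties, Chow--Veronese varieties}

\begin{document}

\begin{abstract}
Catalisano, Chiantini, Geramita and Oneto found the dimension of the secant
line variety to the variety of forms $L_1^{d_1}\cdots L_r^{d_r}$, where the
$L_i$ are linear and the exponents are fixed. We give a short,
self-contained proof of their theorem, including the case of split forms,
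which they quote from the literature. An explicit choice of two points
reduces the problem to counting roots of polynomials in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\dots,x_n]=\oplus_{j\geq 0}R_j$, where $k$ is algebraically
closed of characteristic zero (for positive characteristic see
Remark~\ref{charp}). Waring's problem is about writing an element of $R_d$
as a sum of powers of linear forms. In \cite{CCGO}, Catalisano, Chiantini,
Geramita and Oneto replace the power by an arbitrary monomial
$$
M=Z_1^{d_1}\cdots Z_r^{d_r},\qquad d_i\geq 1,\qquad d_1+\cdots+d_r=d .
$$
The order of the exponents plays no role, so we take $d_1\geq\cdots\geq d_r$.

\begin{defn}
$i)$ The variety $\X_M\subseteq\PP(R_d)$ consists of the points
$[L_1^{d_1}\cdots L_r^{d_r}]$, where the $L_i$ are nonzero linear forms.

$ii)$ Its {\it secant line variety} $\sigma_2(\X_M)$ is the closure of the
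union of the lines joining two points of $\X_M$.
\end{defn}

Unique factorization gives $\dim\X_M=r(n-1)$, and therefore
\begin{equation}\label{expected}
\dim\sigma_2(\X_M)\leq
\min\left\{2r(n-1)+1,\ \binom{d+n-1}{n-1}-1\right\}.
\end{equation}
The right side is the {\it expected dimension}. The amount by which it
exceeds the left side is the $2$-{\it defect} of $\X_M$, and
$\sigma_2(\X_M)$ is {\it defective} when this amount is positive. Our
purpose is to reprove \cite[Theorem~4.1]{CCGO}, which says that for
$n\geq3$, $r\geq2$, $d\geq3$ there is exactly one defective case.

\begin{rem}
$i)$ When $d=r$ the points of $\X_M$ are the {\it split forms}. Their secant
line variety was treated for $n\geq4$ by Arrondo and Bernardi \cite{AB}, and
for $n=3$ by Shin \cite{Shin}, through the Hilbert function of a union of
star configurations. Abo \cite{Abo} then handled all the secant varieties
for ternary split forms by induction. See \cite{TV} for later results.

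$ii)$ The proof in \cite{CCGO} quotes \cite{Shin} for $d=r$. For $d>r$ it
writes the ideal giving a general tangent space as an intersection, passes
to a residual scheme, and takes a trace on a hyperplane. It ends with a
count of the conditions that two star configurations impose on plane curves.

$iii)$ Several ideas below come from \cite{CCGO}, although we use none of
its results. They are the description of the tangent space, the removal of
the repeated factors, the link between the defective case (first seen in
\cite{CGG}) and singular cubics, and the use of binary forms in separate
variables. The last of these appears in \cite[Section~5]{CCGO} for higher
secant varieties, and it disposes of $n\geq4$ at once.
\end{rem}

What we add is a choice of two points which settles $n=3$ for every $M$,
split or not. The factors of the first point are vertical lines, and those
of the second are equally spaced tangents to a parabola. The first choice
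makes every tangent vector at most linear in one variable. The second makes
it vanish at the points $(i+j,ij)$. After that, we only need that a nonzero
polynomial in one variable has no more roots than its degree. The
configuration itself is classical: tangents to a conic and the lines of a
pencil form one of the nets of Graf and Sauer \cite{GS}, and the
intersection points of the tangents are the {\it contact star
configurations} of \cite{CCFG}.

Section~2 proves the easy half of Terracini's Lemma in the form we need.
Section~3 contains the theorem and its proof.

\section{Preliminaries}

For $F=L_1^{d_1}\cdots L_r^{d_r}$, with $L_1,\dots,L_r$ pairwise independent
linear forms, set
$$
T_F=(F/L_1)R_1+\cdots+(F/L_r)R_1\subseteq R_d .
$$
No other generality is required of the $L_i$.

\begin{lem}\label{terracini}
If $F=L_1^{d_1}\cdots L_r^{d_r}$ and $G=N_1^{d_1}\cdots N_r^{d_r}$ are any
two such forms and $\delta=\dim(T_F\cap T_G)$, then
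$$
\dim\sigma_2(\X_M)\geq 2r(n-1)+1-\delta .
$$
\end{lem}

\begin{proof}
Suppose that $\sum A_iF/L_i=0$ with $A_i\in R_1$, that is,
$\sum_i A_i\prod_{j\neq i}L_j=0$. Reducing modulo $L_i$ shows that
$A_i=c_iL_i$ with $c_i\in k$, and the relation becomes $\sum c_i=0$. Hence
$\dim T_F=rn-(r-1)=r(n-1)+1$, and the same holds for $T_G$.

The polynomial map
$$
R_1^{2r}\longrightarrow R_d,\qquad
(L_1,\dots,L_r,N_1,\dots,N_r)\longmapsto \prod L_i^{d_i}+\prod N_i^{d_i}
$$
takes its values in the affine cone over $\sigma_2(\X_M)$. So its
differential has rank at most $\dim\sigma_2(\X_M)+1$ at a general point,
and hence at every point. By the product rule, and since $d_i\neq0$ in $k$,
the image of the differential at the given point is $T_F+T_G$. This space
has dimension $2r(n-1)+2-\delta$.
\end{proof}

\section{The Secant Line Varieties}

\begin{thm}[{\cite[Theorem~4.1]{CCGO}}]\label{main}
Let $n\geq3$, $r\geq2$ and $d\geq3$. If $n=3$ and $M=Z_1^2Z_2$, the
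$2$-defect of $\X_M$ is $1$. In every other case $\sigma_2(\X_M)$ has the
expected dimension.
\end{thm}

\begin{proof}
We choose $F$ and $G$ and bound $\delta=\dim(T_F\cap T_G)$. Whenever
$\delta=0$, Lemma~\ref{terracini} gives equality in \eqref{expected}.

For $n\geq4$ take $L_i=x_1+ix_2$ and $N_i=x_3+ix_4$. A monomial occurring in
an element of $T_F$ has degree at most $1$ in $x_3,x_4$. One occurring in an
element of $T_G$ has degree at least $d-1\geq2$ in these variables. So
$\delta=0$.

Now let $n=3$. Putting $(x_1,x_2,x_3)=(x,y,1)$, we identify $R_j$ with the
polynomials in $x,y$ of degree at most $j$. Number the factors and their
exponents from $0$ to $r-1$, and take
$$
L_i=x+i,\qquad N_i=y-ix+i^2 .
$$
For $i<j$, both $N_i$ and $N_j$ vanish at the point $(i+j,ij)$, while $F$
does not.

Let $e=d-r$, and consider the coprime polynomials $F_0=\prod L_i^{d_i-1}$ and
$G_0=\prod N_i^{d_i-1}$, both of degree $e$. Any $f\in T_F\cap T_G$ is
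divisible by both, so $f=F_0G_0\,g$ for some polynomial $g$. Since
$f\in T_F$ and the $L_i$ do not involve $y$, we have $\deg_yf\leq1$, whereas
$\deg_yG_0=e$. Since $f\in T_G$, the quotient $f/G_0=F_0\,g$ lies in the
ideal generated by the products of all but one of $N_0,\dots,N_{r-1}$, and
each of these products vanishes at $(i+j,ij)$. Thus $\delta$ is at most the
dimension of the space of polynomials $g$ satisfying
\begin{equation}\label{system}
\deg g\leq r-e,\qquad \deg_y g\leq 1-e,\qquad
g(i+j,ij)=0\quad(0\leq i<j\leq r-1).
\end{equation}
For $e\geq2$ the second condition forces $g=0$. Two cases remain.

\medskip
{\it Case 1: $e=1$.} Here $g\in k[x]$ has degree at most $r-1$ and vanishes
at $1,2,\dots,2r-3$. If $r\geq3$ it follows that $g=0$.

If $r=2$, then $M=Z_1^2Z_2$ and the expected dimension is
$9=\dim\PP(R_3)$. Now $g$ is a scalar multiple of $x-1$, so $\delta\leq1$
and $\dim\sigma_2(\X_M)\geq8$. On the other hand, for any linear forms
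$L,L',N,N'$ the cubic $L^2L'+N^2N'$ is singular at a common zero of $L$ and
$N$ in $\PP^2$. Singular cubics form a proper closed subset of $\PP(R_3)$,
so the dimension is exactly $8$.

\medskip
{\it Case 2: $e=0$.} Here $r=d$ and $g=a(x)+y\,b(x)$, with $\deg a\leq d$
and $\deg b\leq d-1$. We bound the rank and the kernel of the linear map
$g\mapsto a$ on the solutions of \eqref{system}.

The pairs $(i,j)=(0,1)$ and $(0,2)$ give $a(1)=a(2)=0$. Each integer $m$
with $3\leq m\leq 2d-5$ equals $i+j$ for some $1\leq i<j\leq d-2$. Then
$a(m)+y\,b(m)$ vanishes at the two distinct values $y=ij$ and
$y=(i-1)(j+1)$, so $a(m)=0$. Hence $a$ vanishes at $\max\{2,2d-5\}$
prescribed points.

If $a=0$, the pairs with $i\geq1$ show that $b$ vanishes at the $2d-5$
points $3,\dots,2d-3$.

As $a$ has $d+1$ coefficients and $b$ has $d$, we obtain the following
bounds, the last row by Lemma~\ref{terracini}.
$$
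\begin{array}{l|cccc}
 & d=3 & d=4 & d=5 & d\geq6\\ \hline
\text{rank, at most} & 2 & 2 & 1 & 0\\
\text{dimension of the kernel, at most} & 2 & 1 & 0 & 0\\
\delta,\text{ at most} & 4 & 3 & 1 & 0\\
\dim\sigma_2(\X_M),\text{ at least} & 9 & 14 & 20 & 4d+1
\end{array}
$$
The numbers $9$, $14$, $20$ are the dimensions of $\PP(R_d)$ for $d=3,4,5$.
So in every column equality holds in \eqref{expected}.
\end{proof}

\begin{rem}\label{charp}
The characteristic of $k$ is not specified in \cite{CCGO}, but its
computation of the tangent space takes the $d_i$ to be nonzero in $k$. Some
such hypothesis is necessary. In characteristic $p$, for $n=3$ and
$M=Z_1^pZ_2^p$, the variety $\sigma_2(\X_M)$ lies in the $\PP^5$ of $p$-th
powers of quadratic forms, although its expected dimension is $9$.

Our proof works in any characteristic which divides no $d_i$. Choose
$q\in k^*$ with $1,q,\dots,q^{3r}$ distinct. For $n\geq4$, use the
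coefficient $q^i$ in place of $i$. For $n=3$, take
$$
L_i=x-q^{-i},\qquad N_i=y-(q^i-1)(q^{-i}x-1).
$$
For $i<j$ the common zero of $N_i$ and $N_j$ is now
$\big(q^{i+j},(q^i-1)(q^j-1)\big)$, and $F$ does not vanish there. Its second
coordinate is zero exactly when $i=0$, and it changes by
$(1-q)(q^j-q^{i-1})\neq0$ when $(i,j)$ is replaced by $(i-1,j+1)$. The
argument therefore goes through with each root $m$ replaced by $q^m$.
\end{rem}

\begin{ex}
For split plane quintics the ten points in \eqref{system} are
$$
(1,0),\ (2,0),\ (3,0),\ (3,2),\ (4,0),\ (4,3),\ (5,4),\ (5,6),\ (6,8),\ (7,12).
$$
Up to a scalar, the only solution is
$$
g=(x-3)(x-4)(x-5)\big(2(x-1)(x-2)-5y\big).
$$
So $T_F$ and $T_G$, each of dimension $11$, span the $21$-dimensional space
$R_5$. It follows that a general ternary quintic is a sum of two products of
linear forms.
\end{ex}

\begin{thebibliography}{9}

\bibitem{Abo} H. Abo, {\it Varieties of completely decomposable forms and
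their secants}, J. Algebra, \textbf{403} (2014), 135--153.

\bibitem{AB} E. Arrondo and A. Bernardi, {\it On the variety parameterizing
completely decomposable polynomials}, J. Pure Appl. Algebra, \textbf{215}
(2011), 201--220.

\bibitem{CCFG} E. Carlini, M.V. Catalisano, G. Favacchio and E. Guardo,
{\it Rational normal curves and Hadamard products}, arXiv:2102.05128 (2021).

\bibitem{CCGO} M.V. Catalisano, L. Chiantini, A.V. Geramita and A. Oneto,
{\it Waring-like decompositions of polynomials, 1}, arXiv:1511.07789 (2015).

\bibitem{CGG} M.V. Catalisano, A.V. Geramita and A. Gimigliano, {\it On the
secant varieties to the tangential varieties of a Veronesean}, Proc. Amer.
Math. Soc., \textbf{130} (2002), 975--985.

\bibitem{GS} H. Graf and R. Sauer, {\it \"Uber dreifache Geradensysteme in
der Ebene, welche Dreiecksnetze bilden}, Sitzungsber. Bayer. Akad. Wiss.
Math.-Naturwiss. Abt., (1924), 119--156.

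\bibitem{Shin} Y.S. Shin, {\it Secants to the variety of completely
reducible forms and the Hilbert function of the union of
star-configurations}, J. Algebra Appl., \textbf{11} (2012), 1250109.

\bibitem{TV} D.A. Torrance and N. Vannieuwenhoven, {\it All secant varieties
of the Chow variety are nondefective for cubics and quaternary forms},
arXiv:2005.12436 (2020).

\end{thebibliography}

\end{document}
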